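\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\cS{\mathcal S}
\def\cO{\mathcal O}
\def\id{\operatorname{id}}
\def\ind{\operatorname{ind}}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Vect{\operatorname{Vect}}
\def\Prim{\operatorname{Prim}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Twisted doubles and exotic quantum spheres]{Twisted Doubles of
Noncommutative Balls and Exotic Quantum Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-fold quantum double suspension of the classical $d$-ball is a
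noncommutative ball of `dimension' $d+2n$. We classify the quantum spheres
obtained by gluing two such balls along an arbitrary automorphism of the
boundary $C^*$-algebra. There are exactly two if $d=0$, exactly one if $d$ is
odd or $d=2$, and infinitely many if $d\geq4$ is even. Non-isomorphic spheres
are not even stably homotopy equivalent. Thus the mirror quantum spheres of
Hong and Szyma\'nski are the only non-standard doubles of their balls, while
every even `dimension' from $6$ onwards contains an infinite family of quantum
spheres with the same primitive ideal space and $K$-groups. Each of them is a
continuous deformation of the classical sphere.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Two classical balls glued along a homeomorphism of their boundaries always form
a topological sphere, because the homeomorphism extends radially. This fails
for noncommutative balls. Hajac, Matthes and Szyma\'nski \cite{hms} found that
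two quantum discs can be glued in two essentially different ways. Hong and
Szyma\'nski \cite{hs} extended this to all even `dimensions', using balls
obtained from a point by the quantum double suspension $\Sigma^2$ of
\cite{hs1}. They proved that a reflection of the boundary produces a
{\em mirror quantum sphere}, whose $C^*$-algebra is not stably isomorphic to
that of the standard one \cite[Theorem 5.3 and Corollary 5.4]{hs}. For the
balls obtained from an interval, their gluings give nothing new.

The automorphisms considered in \cite{hs} rescale the generators by phases and
possibly reflect one of them. Later work realized the mirror spheres as
Cuntz-Pimsner and labelled graph algebras \cite{rsz}, and the
`odd-dimensional' balls as topological graph algebras \cite{gqt}. As far as we
know, it has not been determined which spheres arise from general
automorphisms, nor whether a ball can have more than two doubles.

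We settle both questions. For $d\geq0$ and $n\geq1$ let $B^{d,n}_q$ be the
noncommutative ball with $C^*$-algebra $\Sigma^{2n}C(B^d)$. The balls of
\cite{hs} are those with $d=0$ and $d=1$. To each automorphism $\beta$ of the
boundary algebra we assign an integer $m(\beta)$, its {\em twist}. Our main
result, Theorem \ref{main}, says that $\beta$ extends to the ball if and only
if $m(\beta)=0$, and that $|m(\beta)|$ is a complete invariant of the glued
sphere, for isomorphism as well as for stable homotopy equivalence. The outcome
is as follows.

\begin{center}
\begin{tabular}{l|c|l}
 & values of $m(\beta)$ & glued quantum spheres \\ \hline
$d=0$ & $0,1$ & the standard and the mirror one \\
$d$ odd, or $d=2$ & $0$ & the standard one only \\
$d\geq4$ even & all integers & one for each $|m|=0,1,2,\ldots$
\end{tabular}
\end{center}

\noindent
So the list in \cite{hs} is complete for the balls considered there, whereas
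the same construction started from $B^4$ yields infinitely many quantum spheres
in each of the `dimensions' $6,8,10,\ldots$. The new gluing maps come from an
absorption theorem, and we do not claim that they preserve polynomial
subalgebras.

In Sections 1 and 2, we describe the balls and the extensions of an odd quantum
sphere by $C(X)\otimes\K$. The classification of these extensions
(Proposition \ref{ppv}) is essentially due to Pimsner, Popa and Voiculescu
\cite{ppv} and to Rosenberg and Schochet \cite{rs1}. Saurabh \cite{sa1,sa2}
combined their theory with the quantum double suspension, and used the case
$X=S^1$ to identify several quantum homogeneous spaces.

In Section 3, we find all doubles of $\Sigma^{2n}C(M)$ for any compact manifold
$M$ with boundary (Theorem \ref{doubles}), and in Section 4 we prove the main
result. The unitary which defines the twist and the line bundle argument of
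Lemma \ref{auto} have close counterparts in Sogabe's work \cite{so} on
automorphism groups of Cuntz-Toeplitz algebras, which also relies on
\cite{ppv}.

In Section 5, we show that every glued sphere is a deformation of the classical
sphere $S^{d+2n}$ along which the $K$-theory stays constant
(Theorem \ref{limit}). Section 6 concerns a question from \cite{hs} about
presentations of the mirror spheres. We show that no set of polynomial
identities among the generators given there defines their $C^*$-algebras.

\section{The noncommutative balls}

\subsection{The algebra}

Let $V$ be the unilateral shift on $\ell^2(\N)$. The quantum double suspension
of a unital $C^*$-algebra $A$ is
$\Sigma^2A=A\otimes\K(\ell^2(\N))+1\otimes C^*(V)$, see
\cite[Proposition 2.1]{hs}. Fix $n\geq1$. Let $\cH=\ell^2(\N)^{\otimes n}$, with
basis $\{\xi_k:k\in\N^n\}$, and let $\K$ be the compact operators on $\cH$. Put
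$$ \T=\Sigma^{2n}\C, \qquad \cS=\T/\K\cong\Sigma^{2n-2}C(S^1), $$
and let $\pi:\T\ra\cS$ be the quotient map. In the notation of \cite{hs},
$\T=C(B^{2n}_q)$ and $\cS=C(\partial B^{2n}_q)$. The latter is the algebra of
the Vaksman-Soibelman sphere of `dimension' $2n-1$. It is separable, of type
$I$, and has a character. The following facts are taken from
\cite[Sections 3, 5 and 7]{hs}.

For each $q\in(0,1)$, the algebra $\T$ is generated by the weighted shifts
\begin{equation}\label{shifts}
z_j\xi_k=\sqrt{(1-q^{1+k_j})q^{k_{j+1}+\cdots+k_n}}\;
\xi_{k_1,\ldots,1+k_j,\ldots,k_n}, \qquad j=1,\ldots,n.
\end{equation}
They satisfy
\begin{equation}\label{relations}
\begin{gathered}
z_iz_j=q^{1/2}z_jz_i, \qquad z_iz_j^*=q^{-1/2}z_j^*z_i \qquad (i<j), \\
z_i^*z_i-qz_iz_i^*=(1-q)\Big(1-\sum_{j>i}z_jz_j^*\Big).
\end{gathered}
\end{equation}
The operator $h=(1-\sum_jz_jz_j^*)^{1/2}$ is compact, and
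$h\xi_k=q^{(k_1+\cdots+k_n)/2}\xi_k$.

Let $P=(1-VV^*)^{\otimes(n-1)}$ and $W=V\otimes P+1\otimes(1-P)$. Then $W$ is an
isometry in $\T$, and $p=1-WW^*$ is the projection onto $\C\xi_0$. With
$w=\pi(W)$ we have
$$ K_0(\T)=\Z[1], \quad K_1(\T)=0, \quad K_0(\cS)=\Z[1], \quad K_1(\cS)=\Z[w], $$
the non-zero groups being infinite cyclic. Complex conjugation on $S^1$ induces
the {\em mirror automorphism} $\mu$ of $\cS$. It sends $w$ to $w^*$. For every
$q$, it sends $\pi(z_1)$ to $\pi(z_1)^*$ and fixes $\pi(z_j)$, $j\geq2$.

Throughout, $X$ is a non-empty compact topological manifold, possibly
disconnected or with boundary. We write $\K_X=C(X)\otimes\K$ and
$\T_X=\Sigma^{2n}C(X)$. Induction on $n$ gives
$$ \T_X=\K_X+1\otimes\T=\{a\in C(X,\T):\pi(a(x))\text{ does not depend on }x\}. $$
We call the common value $\pi(a(x))\in\cS$ the {\em symbol} of $a$, and identify
$\T$ with the constant functions in $\T_X$.

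\subsection{The boundary}

Let $M$ be a compact manifold with non-empty boundary $N$. The restriction
$\T_M\ra\T_N$ is surjective, and its kernel $C_0(M\setminus N)\otimes\K$ is an
essential ideal. As in \cite[Section 1]{hs}, an automorphism $\beta$ of $\T_N$
defines the double
$$ \T_M\oplus_\beta\T_M=\{(a,b)\in\T_M\oplus\T_M:a|_N=\beta(b|_N)\}. $$
If an automorphism $\gamma$ of $\T_N$ lifts to an automorphism $\tilde\gamma$ of
$\T_M$, then $(a,b)\mapsto(a,\tilde\gamma(b))$ gives
\begin{equation}\label{liftiso}
\T_M\oplus_{\beta\gamma}\T_M\cong\T_M\oplus_\beta\T_M.
\end{equation}
For the closed unit ball $B^d$ we put
$$ C(B^{d,n}_q)=\T_{B^d}, \qquad C(\partial B^{d,n}_q)=\T_{S^{d-1}}, \qquad
   C(S^{d,n}_{q,\beta})=\T_{B^d}\oplus_\beta\T_{B^d}. $$
When $d=0$, the boundary algebra is $\cS$ and the restriction map is $\pi$. The
kernel of the restriction is generated by
$1-\sum_i(x_i\otimes h)^2-\sum_jz_jz_j^*=(1-|x|^2)\otimes h^2$. Hence for $d=0,1$
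we recover the balls $B^{2n}_q$, $B^{2n+1}_q$ of \cite{hs}, with their
boundaries and doubles. The {\em standard} sphere is
$C(S^{d,n}_{q,\id})=\Sigma^{2n}C(S^d)$, and the {\em mirror} sphere is
$C(S^{0,n}_{q,\mu})$.

\section{The homogeneous extensions}

\subsection{The index}

The multiplier algebra $M(\K_X)$ consists of the bounded $*$-strongly continuous
functions from $X$ to the operators on $\cH$. A {\em homogeneous extension over
$X$} is a unital $*$-homomorphism $\tau:\cS\ra M(\K_X)/\K_X$ whose evaluation at
each point of $X$ is an injection into the Calkin algebra \cite{ppv}. Let
$A_\tau\subseteq M(\K_X)$ be the preimage of $\tau(\cS)$, so that
\begin{equation}\label{ext}
0\lra\K_X\lra A_\tau\lra\cS\lra0
\end{equation}
is exact. We write $\tau\sim\tau'$ if $\tau'=\Ad u\circ\tau$ for a unitary
$u\in M(\K_X)$. With $\partial$ the index map of (\ref{ext}), we define
$$ \ind\tau=-\partial[w]\in K_0(\K_X)=K^0(X). $$
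The extension $\tau_X$ corresponding to $\T_X$ has index $[p]=1$.

We use the following published results.
\begin{description}
\item[(DD)] A countably generated Hilbert $C(X)$-module with all fibres
infinite-dimensional is isomorphic to $C(X,\cH)$; here it matters that $X$ has
finite dimension. The unitary group of $\cH$ is contractible in the strong
topology \cite{dd}.
\item[(EK)] Let $0\ra I\ra A\ra D\ra0$ be a unital extension of separable
$C^*$-algebras with Busby invariant $\tau$, where $I$ is stable and $D$ is
nuclear. Suppose that for every $c\in A\setminus I$ the algebra
$\overline{cIc^*}$ contains a stable subalgebra which is full in $I$. Then
$\tau\oplus\sigma\sim\tau$ whenever $\sigma$ lifts to a unital $*$-homomorphism
$D\ra M(I)$ \cite[Theorem 6]{ek}.
\item[(UCT)] If $D$ is separable of type $I$, with $K_0(D)=0$ and $K_1(D)$ free,
then the index map gives an isomorphism
$\Ext(D,\K_X)\cong\Hom(K_1(D),K^0(X))$ \cite{rs2}.
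\end{description}

The next proposition is a special case of the theory in \cite{ppv,rs1}. We
include a proof, since we need the precise equivalence relation and the model
(\ref{model}).

\begin{prop}\label{ppv}
Two homogeneous extensions over $X$ satisfy $\tau\sim\tau'$ if and only if
$\ind\tau=\ind\tau'$. Every element of $K^0(X)$ occurs as an index.
\end{prop}
\begin{proof}
Let $c\in A_\tau\setminus\K_X$. No $c(x)$ is compact, so the closure of
$c\,C(X,\cH)$ is a countably generated Hilbert module with infinite-dimensional
fibres. Its algebra of compact operators is $\overline{c\K_Xc^*}$. This algebra
is stable by (DD), and it is full in $\K_X$ because it vanishes at no point.
Thus (EK) applies to every homogeneous extension.

Suppose $\ind\tau=\ind\tau'$, and let $D$ be the kernel of a character of $\cS$.
Then $K_0(D)=0$ and $K_1(D)=K_1(\cS)$. By (UCT) we have
$\tau|_D\oplus\sigma\sim\tau'|_D\oplus\sigma'$, where $\sigma,\sigma'$ lift to
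$*$-homomorphisms $D\ra M(\K_X)$. Extend these unitally to $\cS=D+\C1$. The same
unitary gives $\tau\oplus\sigma\sim\tau'\oplus\sigma'$, and (EK) yields
$\tau\sim\tau'$. The converse is clear.

Write a given element of $K^0(X)$ as $[E]-[F]$, with Hermitian vector bundles
$E,F$ such that $G=E\oplus F$ has no zero fibre. Denoting continuous sections by
$\Gamma$, put
\begin{equation}\label{model}
A(E,F)=\Gamma(\End G)\otimes\K+
\{1_E\otimes a+1_F\otimes a':a,a'\in\T,\ \pi(a')=\mu\pi(a)\}.
\end{equation}
This algebra acts on $\Gamma(G)\otimes\cH\cong C(X,\cH)$, and the quotient map
given by $\pi(a)$ makes it a homogeneous extension. The unitary $w$ lifts to the
partial isometry $1_E\otimes W+1_F\otimes W^*$, with cokernel $E$ and kernel $F$.
Hence the index is $[E]-[F]$.
\end{proof}

\subsection{The invariants}

For $\kappa\in K^0(X)$ we denote by $A(X,\kappa)$ the algebra $A_\tau$ with
$\ind\tau=\kappa$. It is of type $I$, and is well defined up to isomorphism.

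\begin{prop}\label{structure}
The algebras $A(X,\kappa)$ have the following properties.
\begin{description}
\item[(i)] $\K_X$ is the largest liminal ideal of $A(X,\kappa)$, and the space
$\Prim A(X,\kappa)$ does not depend on $\kappa$.
\item[(ii)] $K_0(A(X,\kappa))=\Z[1]\oplus K^0(X)/\Z\kappa$. If $\kappa$ has
infinite order, then the inclusion of $\K_X$ induces
$K^1(X)\cong K_1(A(X,\kappa))$.
\item[(iii)] $A(X,\kappa)$ and $A(X',\kappa')$ are isomorphic if and only if
they are stably isomorphic, if and only if $\kappa=\pm[L]f^*\kappa'$ for a
homeomorphism $f:X\ra X'$ and a line bundle $L$ over $X$.
\end{description}
\end{prop}
\begin{proof}
(i) Evaluation at $x\in X$ is an irreducible representation, which sends
elements outside $\K_X$ to non-compact operators. So an ideal not contained in
$\K_X$ is not liminal. The primitive ideal space is the union of the open subset
$X$ and the closed subset $\Prim\cS$. The kernel of each evaluation lies in
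$\K_X$, so the closure of each point of $X$ contains $\Prim\cS$. This determines
the topology.

(ii) This is the six-term sequence of (\ref{ext}), whose exponential map
vanishes because $K_0(\cS)=\Z[1]$.

(iii) By (i), a stable isomorphism from $A(X',\kappa')$ to $A(X,\kappa)$ induces
isomorphisms of the stabilized ideals and quotients. On $K_1(\cS)$ it acts by a
sign. On the ideals it is the pull-back by a homeomorphism $f$, followed by a
$C(X)$-linear automorphism. The latter acts $K^0(X)$-linearly on $K^0(X)$ and
sends $p$ to a field of rank one projections, so it acts as multiplication by a
line bundle. Naturality of the index map gives $\kappa=\pm[L]f^*\kappa'$.

Conversely, pulling back by $f$ does not change the algebra. The extension
$\tau\circ\mu$ has the same algebra as $\tau$ and the opposite index. Finally,
$A(E\otimes L,F\otimes L)\cong A(E,F)$, since $\End(G\otimes L)=\End G$.
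\end{proof}

Two $C^*$-algebras $A,A'$ are {\em stably homotopy equivalent} if $A\otimes\K$
and $A'\otimes\K$ are homotopy equivalent. Let $\Vect(X)$ be the monoid of
isomorphism classes of complex vector bundles over $X$.

\begin{lemm}\label{homotopy}
If $A(X,\kappa)$ and $A(X,\kappa')$ are stably homotopy equivalent, then some
automorphism of the monoid $\Vect(X)$ induces an automorphism of $K^0(X)$ which
maps $\Z\kappa$ onto $\Z\kappa'$.
\end{lemm}
\begin{proof}
The monoid ${\mathcal V}(A)$ of Murray-von Neumann classes of projections in
matrix algebras over $A$ is a stable homotopy invariant. An order ideal of it is
a submonoid which contains all summands of its elements. Let $A=A(X,\kappa)$.
For each component $Y$ of $X$, the monoid $\Vect(Y)={\mathcal V}(\K_Y)$ is an
order ideal of ${\mathcal V}(A)$.

A non-zero projection $e$ over $A$ vanishes nowhere on some component $Y$. This
is clear if $e$ has entries in $\K_X$, and follows from homogeneity otherwise.
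The ideal generated by $e$ then contains $\K_Y$, so every projection over $\K_Y$
is subequivalent to a finite multiple of $e$. Therefore the monoids $\Vect(Y)$
are exactly the minimal non-zero order ideals of ${\mathcal V}(A)$, and every
isomorphism ${\mathcal V}(A(X,\kappa))\cong{\mathcal V}(A(X,\kappa'))$ preserves
their sum $\Vect(X)$. Now pass to Grothendieck groups, and note that the kernel
of $K^0(X)\ra K_0(A)$ is $\Z\kappa$.
\end{proof}

\section{The doubles of a suspended manifold}

\subsection{The boundary automorphisms}

\begin{lemm}\label{auto}
Let $\beta$ be an automorphism of $\T_X$. Then $\beta$ induces an automorphism
$\bar\beta$ of $\cS$ which acts trivially on $K_1(\cS)$. Furthermore, there are a
homeomorphism $f$ of $X$ and a unitary $u\in M(\K_X)$ such that
\begin{equation}\label{spatial}
\beta(a)(x)=u(x)a(f(x))u(x)^*, \qquad a\in\T_X,\ x\in X.
\end{equation}
\end{lemm}
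\begin{proof}
By Proposition \ref{structure}(i), $\beta$ preserves $\K_X$. Thus it induces
$\bar\beta$ and a homeomorphism of $X$. Composing $\beta$ with a pull-back, we
may assume that it is $C(X)$-linear on $\K_X$. Let $L$ be the line bundle given
by $\beta(p)$, and let $\bar\beta_*[w]=\epsilon[w]$. Then
$$ [L]=-\beta_*\partial[w]=-\partial\bar\beta_*[w]=\epsilon\cdot1
   \qquad\text{in }K^0(X). $$
Comparing ranks we get $\epsilon=1$. So $L$ is stably trivial, and taking
determinants shows that it is trivial. Choose $v\in\K_X$ with $v^*v=p$ and
$vv^*=\beta(p)$. If $E_{kl}$ are the matrix units of the basis $\{\xi_k\}$, then
$\sum_k\beta(E_{k0})vE_{0k}$ converges strictly to a unitary $u$ implementing
$\beta$ on $\K_X$. As this ideal is essential, $u$ implements $\beta$ on $\T_X$.
\end{proof}

\begin{lemm}\label{point}
An automorphism $\beta$ of $\cS$ lifts to an automorphism of $\T$ if and only if
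it acts trivially on $K_1(\cS)$.
\end{lemm}
\begin{proof}
Let $X$ be a point. Necessity is contained in Lemma \ref{auto}. If
$\beta_*[w]=[w]$, then $\tau_X\circ\beta$ has index $1$. By Proposition \ref{ppv}
it equals $\Ad u\circ\tau_X$ for a unitary $u$, and $\Ad u$ is a lift.
\end{proof}

We call an automorphism $\beta$ of $\T_X$ {\em fibred} if $f=\id$ and
$\bar\beta=\id$. Equivalently, $\beta=\Ad u$ for a unitary $u\in M(\K_X)$ with
$\Ad u\circ\tau_X=\tau_X$.

\subsection{The doubles}

Let $M$ be a compact manifold with non-empty boundary $N$. For a homeomorphism
$f$ of $N$, let $M\cup_fM$ be the union of two copies $M_1,M_2$ of $M$ in which
$x\in\partial M_1$ is identified with $f(x)\in\partial M_2$. Together with
Proposition \ref{structure}(iii), the following theorem classifies the doubles
of $\T_M$.

\begin{theo}\label{doubles}
Up to isomorphism, the doubles $\T_M\oplus_\beta\T_M$ are exactly the algebras
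$A(M\cup_fM,\kappa)$, where $f$ is a homeomorphism of $N$ and $\kappa$ restricts
to $1$ on both $M_1$ and $M_2$. Those with $f=\id$ can be obtained from fibred
automorphisms.
\end{theo}
\begin{proof}
Let $\beta$ be given by (\ref{spatial}), and put $X=M\cup_fM$. Using a collar of
$N$ and the contraction from (DD), extend $u$ to a unitary
$\tilde u\in M(\K_M)$. For $(a,b)$ in the double, the functions
$\tilde u^*a\tilde u$ on $M_1$ and $b$ on $M_2$ match along the boundary, and
define an element $\Phi(a,b)$ of $M(\K_X)$. The map $\Phi$ is an injective
$*$-homomorphism. The symbol $s$ of $b$ can be any element of $\cS$, and the
symbol of $a$ is then $\bar\beta(s)$. The pairs with $s=0$ are mapped onto
$\K_X$. Hence $\Phi$ is an isomorphism onto $A_\tau$, where
\begin{equation}\label{halves}
\tau|_{M_1}=\Ad\tilde u^*\circ\tau_M\circ\bar\beta, \qquad \tau|_{M_2}=\tau_M.
\end{equation}
Thus $\tau$ is homogeneous, and both restrictions have index $1$ by
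Lemma \ref{auto}.

Conversely, let $\tau$ be a homogeneous extension over $M\cup_fM$ whose index
restricts to $1$ on both halves. Proposition \ref{ppv} provides unitaries
$g_1,g_2\in M(\K_M)$ with $\Ad g_i\circ\tau|_{M_i}=\tau_M$. For $c\in A_\tau$ put
$a=g_1c|_{M_1}g_1^*$ and $b=g_2c|_{M_2}g_2^*$. These elements have the same
symbol, and each of them ranges over all of $\T_M$. Formula (\ref{spatial}) with
$u(x)=g_1(x)g_2(f(x))^*$ carries $b|_N$ to $a|_N$. Therefore it defines an
automorphism $\beta$ of $\T_N$ with $\bar\beta=\id$. The map $c\mapsto(a,b)$ from
$A_\tau$ to the double takes $\K_{M\cup_fM}$ bijectively onto the pairs with zero
symbol, and induces the identity on $\cS$. So it is an isomorphism.
\end{proof}

\section{The glued quantum spheres}

\subsection{The twist}

Let $d\geq1$, $M=B^d$ and $N=S^{d-1}$. For an automorphism $\beta$ of $\T_N$,
written as in (\ref{spatial}), put
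\begin{equation}\label{U}
U=\beta(W)W^*+up\in\T_N.
\end{equation}
The summands are partial isometries from $1-p$ to $1-\beta(p)$ and from $p$ to
$\beta(p)$, respectively. So $U$ is a unitary and $\beta(W)=UW$. By
Proposition \ref{structure}(ii) we may regard $[U]$ as an element of $K^1(N)$. Let
$$ \delta:K^1(N)\lra K^0(M_1\setminus N)\lra\widetilde K^0(S^d) $$
be the index map followed by extension by zero. It is an isomorphism onto the
group of classes of rank zero. This group is trivial for odd $d$ and infinite
cyclic for even $d$.

\begin{lemm}\label{formula}
Let $\beta=\Ad u$ be fibred, and let $\tau$ be the extension over $S^d$
constructed from $u$ in the proof of Theorem \ref{doubles}. Then
$\ind\tau=1-\delta[U]$.
\end{lemm}
\begin{proof}
Since $\bar\beta=\id$, we have $U\in1+\K_N$. Extend $U\oplus U^*$ to a unitary
$Z\in1+{\rm Mat}_2(\K_M)$. The elements
\begin{align*}
Y&=(Z(W\oplus0),\,W\oplus0), \\
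Q&=(Z(1\oplus0)Z^*,\,1\oplus0), \\
Q'&=(Z(p\oplus0)Z^*,\,p\oplus0)
\end{align*}
are $2\times2$ matrices over the double. Here $Y$ is a partial isometry lifting
$w\oplus0$, with $Y^*Y=1\oplus0$ and $YY^*=Q-Q'$. Hence
$$ \ind\tau=[\Phi(Y^*Y)]-[\Phi(YY^*)]
   =[\Phi(Q')]-\big([\Phi(Q)]-[1\oplus0]\big). $$
The last bracket is $\delta[U]$, by the definition of the index map and because
conjugation by the multiplier $\tilde u$ acts trivially on $K$-theory. The range
of $\Phi(Q')$ is a line bundle. It has the unit sections
$(\tilde u\oplus\tilde u)^*Z(\xi_0\oplus0)$ on $M_1$ and $\xi_0\oplus0$ on $M_2$.
They agree on $N$, since $U\xi_0=u\xi_0$. Thus $[\Phi(Q')]=1$.
\end{proof}

We define the {\em twist} $m(\beta)$ of an automorphism $\beta$ of
$C(\partial B^{d,n}_q)$ as follows.
\begin{description}
\item[(a)] If $d=0$, then $m(\beta)\in\{0,1\}$ is given by
$\beta_*[w]=(-1)^{m(\beta)}[w]$.
\item[(b)] If $d$ is odd or $d=2$, then $m(\beta)=0$.
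\item[(c)] If $d\geq4$ is even, fix a generator $\omega$ of
$\widetilde K^0(S^d)$ and identify $K_1(\T_N)=K^1(N)$ with $\Z$ so that
$\delta(1)=-\omega$. Then $m(\beta)=[U]$, where $U\in\T_N$ is any unitary with
$\beta(W)=UW$.
\end{description}
In case (c) the choice of $U$ does not matter. Any other choice has the form
$U(1-p+\lambda p)$ for a continuous $\lambda:S^{d-1}\ra S^1$, and $\lambda$ is
null-homotopic. If $\gamma(W)=U'W$ then $\beta\gamma(W)=\beta(U')UW$. So in case
(c) we have
\begin{equation}\label{cocycle}
m(\beta\gamma)=m(\beta)+\beta_*m(\gamma),
\end{equation}
where $\beta_*=\pm1$ is the action on $K_1(\T_N)$. A fibred $\beta$ is
implemented by a multiplier of $\K_N$, and so has $\beta_*=1$.

\subsection{The classification}

\begin{theo}\label{main}
Let $d\geq0$ and $n\geq1$, and let $\beta,\beta'$ be arbitrary automorphisms of
$C(\partial B^{d,n}_q)$.
\begin{description}
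\item[(i)] $\beta$ lifts to an automorphism of $C(B^{d,n}_q)$ if and only if
$m(\beta)=0$.
\item[(ii)] If $|m(\beta)|=|m(\beta')|$, then $C(S^{d,n}_{q,\beta})$ and
$C(S^{d,n}_{q,\beta'})$ are isomorphic. Otherwise they are not stably homotopy
equivalent, and in particular not stably isomorphic.
\item[(iii)] If $d\geq4$ is even, then there is an automorphism $\beta_1$ with
$m(\beta_1^k)=k$ for all $k\in\Z$.
\item[(iv)] $C(S^{d,n}_{q,\beta})$ is of type $I$, its primitive ideal space
does not depend on $\beta$, and its $K$-groups are those of $S^{d+2n}$.
\end{description}
\end{theo}
\begin{proof}
We first prove (i), together with the isomorphism
\begin{equation}\label{kappa}
C(S^{d,n}_{q,\beta})\cong A(S^d,\kappa), \qquad
\kappa=\begin{cases}
((-1)^{m(\beta)},1), & d=0, \\
1, & d\text{ odd or }d=2, \\
1+m(\beta)\omega, & d\geq4\text{ even}.
\end{cases}
\end{equation}
If $d=0$, then (i) is Lemma \ref{point}. The double is the extension
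$(\tau_{\rm pt}\circ\beta,\tau_{\rm pt})$ over two points, which gives
(\ref{kappa}).

Let $d\geq1$. An automorphism which lifts has twist zero. Indeed, in case (c) we
apply Lemma \ref{auto} and formula (\ref{U}) to the lift. This shows that $U$ can
be taken to be the restriction of a unitary in $\T_M$, and
$K_1(\T_M)=K^1(B^d)=0$.

Now let $\beta$ be given by (\ref{spatial}). By Lemmas \ref{auto} and
\ref{point}, $\bar\beta$ lifts to an automorphism $\alpha$ of $\T$. The
automorphism $\gamma(a)(x)=\alpha(a(f(x)))$ of $\T_N$ lifts to $\T_M$, because
$f$ extends radially. Moreover, $\beta\gamma^{-1}$ is fibred. In view of
(\ref{liftiso}) and (\ref{cocycle}), replacing $\beta$ with $\beta\gamma^{-1}$
affects neither the double, nor the twist, nor the existence of a lift. So we
may assume that $\beta=\Ad u$ is fibred.

If $d$ is odd, then $[U]=0$ because $K^1(N)=0$. If $d=2$, then multiplying $u$ by
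a function $\lambda:S^1\ra S^1$ leaves $\beta$ unchanged and replaces $U$ with
$U(1-p+\lambda p)$. Every element of $K^1(S^1)$ is the class of such a $\lambda$,
so we can arrange $[U]=0$ in this case too. Lemma \ref{formula} now gives
(\ref{kappa}) for all $d\geq1$.

Suppose $m(\beta)=0$. Then $\ind\tau=1$, and Proposition \ref{ppv} yields a
unitary $g\in M(\K_{S^d})$ with $\Ad g\circ\tau=\tau_{S^d}$. Regard its
restrictions $g_1,g_2$ to the two halves as functions on $M$. They agree on $N$.
By (\ref{halves}), both $\Ad(g_1\tilde u^*)$ and $\Ad g_2$ fix $\tau_M$. Hence
$\Ad(\tilde ug_1^*g_2)$ is a fibred automorphism of $\T_M$, and its restriction
to the boundary is $\Ad u=\beta$. This proves (i).

(ii) A reflection of $S^d$ sends $\omega$ to $-\omega$. So the first assertion
follows from (\ref{kappa}) and Proposition \ref{structure}(iii). Conversely,
suppose that the two algebras are stably homotopy equivalent. Let $\theta$ be the
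automorphism of $K^0(S^d)$ given by Lemma \ref{homotopy}, so that
$\theta(\kappa)=\pm\kappa'$.

If $d=0$, then $\Vect(S^0)=\N^2$ and $\theta$ permutes the coordinates. It cannot
send $(1,1)$ to $\pm(-1,1)$, and hence $m(\beta)=m(\beta')$.

Let $d\geq4$ be even. An element of $K^0(S^d)$ has positive rank exactly when one
of its positive multiples is the class of a non-zero bundle. Thus $\theta$
preserves the set of elements of positive rank. This set determines the rank
homomorphism onto $\Z$, so $\theta$ preserves rank and $\theta(\omega)=\pm\omega$.
Furthermore, $\theta(1)$ is the class of a bundle of rank one, which is trivial
because $H^2(S^d;\Z)=0$. We obtain $1\pm m(\beta)\omega=1+m(\beta')\omega$, as
required.

(iii) The class $1+\omega$ restricts to $1$ on both hemispheres. By
Theorem \ref{doubles}, $A(S^d,1+\omega)$ is the double along a fibred
automorphism $\beta$. By (\ref{kappa}) and Proposition \ref{structure}(iii),
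$m(\beta)=\pm1$. The twist is additive on fibred automorphisms by
(\ref{cocycle}), so we can take $\beta_1=\beta^{\pm1}$.

(iv) This follows from (\ref{kappa}) and Proposition \ref{structure}(i), (ii).
\end{proof}

The cases $d=0,1$ and $d=4$, respectively, give the following two corollaries.

\begin{coro}
Every double of $C(B^{2n}_q)$ is isomorphic to the standard or to the mirror
quantum sphere, and these two are not stably homotopy equivalent. Every
automorphism of $C(\partial B^{2n+1}_q)$ lifts to $C(B^{2n+1}_q)$, and every
double of this ball is isomorphic to the Vaksman-Soibelman sphere
$\Sigma^{2n}C(S^1)$.
\end{coro}

\begin{coro}
In each even `dimension' at least $6$ there is a noncommutative ball with
infinitely many doubles, no two of which are stably homotopy equivalent. They
have homeomorphic primitive ideal spaces, $K_0\cong\Z^2$ and $K_1=0$.
\end{coro}

\begin{rema}
\rm By (\ref{kappa}) and Proposition \ref{structure}(iii), the glued spheres
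correspond to the units of the ring $K^0(S^d)$, taken modulo signs, line bundles
and reflections. Formula (\ref{model}) makes all of them explicit. For example,
let $n=1$, let $E$ be a rank two bundle over $S^4$ with second Chern number $m$,
and let $F$ be the trivial line bundle. The quantum $6$-sphere of twist $\pm m$
is generated by $\Gamma(\End(E\oplus F))\otimes\K$ and the operator
$1_E\otimes V+1_F\otimes V^*$. The same formula over $S^0$, with $E$ and $F$ lines
supported at different points, gives the mirror $2$-sphere of \cite{hms}.
\end{rema}

The homeomorphisms of a classical ball which fix its boundary form a
contractible group. The quantum counterpart of this group has the homotopy groups
of $SU(\infty)$. Compare \cite{so} for the Cuntz-Toeplitz algebras.

\begin{coro}
Let $\mathcal G$ be the group of automorphisms of $C(B^{2n}_q)$ inducing the
identity on $C(\partial B^{2n}_q)$, with the point-norm topology. Then
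$\pi_k({\mathcal G})\cong\Z$ for odd $k\geq3$, and $\pi_k({\mathcal G})=0$ for
all other $k\geq0$.
\end{coro}
\begin{proof}
Continuous maps $X\ra{\mathcal G}$ are the same as fibred automorphisms of
$\T_X$. By the proof of Theorem \ref{main}(i), a map $S^k\ra{\mathcal G}$ extends
over $B^{k+1}$ exactly when its twist is zero. For odd $k\geq3$ the twist is
additive on such maps, and it takes every integer value by the proof of
Theorem \ref{main}(iii).
\end{proof}

\section{The classical limit}

The $C^*$-algebras above do not depend on $q$, but the generators (\ref{shifts})
do. We now let $q$ tend to $1$, and show that every glued sphere degenerates to
the classical one. For quantum homogeneous spaces, results of this kind are due
to Neshveyev and Tuset \cite{nt}.

\begin{theo}\label{limit}
Let $A=C(S^{d,n}_{q,\beta})$, with $\beta$ arbitrary. There is a unital
continuous field of $C^*$-algebras over $[\frac12,1]$ which is trivial with fibre
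$A$ over $[\frac12,1)$ and has fibre $C(S^{d+2n})$ at $1$. Evaluation at each
point of $[\frac12,1]$ induces an isomorphism in $K$-theory.
\end{theo}
\begin{proof}
Let $\Lambda=[\frac12,1)$. For a $C^*$-algebra $D$ put
$D_\infty=C_b(\Lambda,D)/C_0(\Lambda,D)$. This functor is exact, and
$C_0(\Lambda,D)$ is contractible. Hence a $*$-homomorphism $C\ra D_\infty$, that
is an asymptotic morphism \cite{ch}, induces a map
$$ K_*(C)\lra K_*(D_\infty)\cong K_*(C_b(\Lambda,D))\lra K_*(D), $$
the last arrow being evaluation at any point. These maps are compatible with
boundary maps and external products.

The operators $z_j$ are bounded, norm continuous functions of $q\in\Lambda$. By
(\ref{relations}) they define commuting normal elements of $\T_\infty$, with
$\sum_jz_jz_j^*\leq1$. So there is a unital $*$-homomorphism
$\phi:C(B^{2n})\ra\T_\infty$ sending the complex coordinates $\zeta_j$ to $z_j$.
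It sends $\sqrt{1-|\zeta|^2}$ to $h$. With $\Omega$ the interior of $B^{2n}$, it
therefore induces maps
$$ \phi^0:C_0(\Omega)\ra\K_\infty, \qquad \bar\phi:C(S^{2n-1})\ra\cS_\infty. $$

By (\ref{kappa}) we may take $A=A(E,F)$, where $\kappa=[E]-[F]$ is a unit of the
ring $K^0(S^d)$. Let $\rho$ be the reflection of $B^{2n}$ which conjugates
$\zeta_1$. Define $\psi:C(S^d\times B^{2n})\ra(\Gamma(\End G)\otimes\T)_\infty$ by
$$ \psi(s\otimes g)=s1_E\otimes\phi(g)+s1_F\otimes\phi(g\circ\rho). $$
The surjection $(x,\zeta)\mapsto(\sqrt{1-|\zeta|^2}\,x,\zeta)$ embeds
$C(S^{d+2n})$ in the domain of $\psi$. The coordinates of $S^{d+2n}$ are sent to
\begin{equation}\label{coordinates}
x_i1_G\otimes h\ \ (0\leq i\leq d), \qquad 1_E\otimes z_1+1_F\otimes z_1^*,
\qquad 1_G\otimes z_j\ \ (2\leq j\leq n).
\end{equation}
These lie in $A$ for every $q$, so we obtain $\psi:C(S^{d+2n})\ra A_\infty$. This
map carries the extension
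$$ 0\lra C(S^d)\otimes C_0(\Omega)\lra C(S^{d+2n})\lra C(S^{2n-1})\lra0 $$
into $0\ra(\K_{S^d})_\infty\ra A_\infty\ra\cS_\infty\ra0$, and induces $\bar\phi$
on the quotients. Let $\eta$ be the Bott generator of $K^0(\Omega)$. Since
$\rho^*\eta=-\eta$, the map on the $K$-theory of the ideals is
\begin{equation}\label{onideals}
y\times\eta\longmapsto\phi^0_*(\eta)\,\kappa\,y, \qquad y\in K^*(S^d),
\end{equation}
where $\phi^0_*(\eta)\in K_0(\K)=\Z$.

We show by induction on $n$ that $\bar\phi_*$ and $\psi_*$ are isomorphisms. For
$n=1$, $\bar\phi$ is given by the identity of $C(S^1)$. Suppose that $\bar\phi_*$
is an isomorphism for some $n$. So is $\phi_*$, since $\phi$ is unital and both
algebras have $K_0=\Z[1]$ and $K_1=0$. The five lemma gives
$\phi^0_*(\eta)=\pm1$. As $\kappa$ is a unit, (\ref{onideals}) is bijective, and
so is $\psi_*$ by the five lemma again. Now take $d=1$, $E$ the trivial line
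bundle and $F=0$. Then $A=\Sigma^{2n}C(S^1)$ is the algebra $\cS$ for $n+1$, with
generators $(x_0+ix_1)\otimes h,1\otimes z_1,\ldots,1\otimes z_n$. By
(\ref{coordinates}), $\psi$ is the map $\bar\phi$ for $n+1$. This completes the
induction.

Returning to the given $A$, let
$$ {\mathcal A}=\{(a,g)\in C_b(\Lambda,A)\oplus C(S^{d+2n}):
   a+C_0(\Lambda,A)=\psi(g)\}, $$
with $g$ regarded as the value at $1$. Evaluation at $1$ is surjective with
contractible kernel, so it induces an isomorphism in $K$-theory. Under this
isomorphism, every other evaluation induces $\psi_*$.

It remains to prove that $\|a(q)\|\ra\|g\|$ as $q\ra1$. It suffices to show that
for each sequence $q_k\ra1$ in $\Lambda$ the resulting $*$-homomorphism
$C(S^{d+2n})\ra\prod_kA/\bigoplus_kA$ is injective. If it is not, then it factors
through the restriction to a proper closed subset of the sphere, and so kills a
generator $y$ of the reduced $K$-theory. Let $\tilde y\in K_*({\mathcal A})$
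correspond to $y$. Its image in $K_*(\prod_kA)$ comes from
$K_*(\bigoplus_kA)=\bigoplus_kK_*(A)$. Hence evaluation at $q_k$ kills $\tilde y$
for large $k$, which contradicts $\psi_*(y)\neq0$.
\end{proof}

\section{The generators of the mirror quantum spheres}

In \cite[Section 5]{hs}, the mirror sphere $C(S^{0,n}_{q,\mu})$ is given the
generators
$$ e_0=(q^{1/2}h,-h), \qquad e_1=(z_1^*,z_1), \qquad
   e_j=(z_j,z_j)\quad(2\leq j\leq n). $$
Here we have used $1-z_1^*z_1-\sum_{j\geq2}z_jz_j^*=qh^2$. It is left open there
whether these generators are universal for finitely many algebraic relations, as
those of the standard sphere are. For relations which are identities, the answer
is negative. We make no claim about presentations involving inequalities.

\begin{prop}
There is no set of $*$-polynomial identities, finite or infinite, for which
$C(S^{0,n}_{q,\mu})$ is the universal $C^*$-algebra on the generators
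$e_0,\ldots,e_n$.
\end{prop}
\begin{proof}
Let $\cO$ be the unital $*$-algebra generated by $z_1,\ldots,z_n$. Since
$h^2\in\cO$ and $hz_j=q^{1/2}z_jh$, the space $\cO+\cO h$ is a $*$-algebra. We
claim that the sum is direct. Suppose $a=bh$ with $a,b\in\cO$. The action of the
$n$-torus which rescales the $z_j$ fixes $h$, so we may assume that $a$ and $b$
are homogeneous of the same degree in $\Z^n$. Then $b^*a=b^*bh$, where $b^*a$ and
$b^*b$ have degree zero.

A word of degree zero in the $z_j,z_j^*$ multiplies $\xi_k$ by a fixed polynomial
in $q^{k_1},\ldots,q^{k_n}$. Indeed, the square roots in (\ref{shifts}) occur in
pairs up to constant factors, and a step leaving $\N^n$ contributes the factor
$1-q^0=0$. Let $R_1$ and $R_2$ be the polynomials for $b^*a$ and $b^*b$. Then
$$ R_1(t_1^2,\ldots,t_n^2)=t_1\cdots t_n\,R_2(t_1^2,\ldots,t_n^2) $$
whenever $t_j=q^{k_j/2}$, and hence identically. Parity in $t_1$ forces $R_2=0$.
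So $b=0$, and the claim follows.

Consequently, $a+bh\mapsto a-bh$ is a $*$-automorphism of $\cO+\cO h$. Applying it
in both coordinates, we see that $-e_0,e_1,\ldots,e_n$ satisfy every
$*$-polynomial identity satisfied by $e_0,\ldots,e_n$. A universal property would
thus give a $*$-endomorphism of $C(S^{0,n}_{q,\mu})$ sending $e_0$ to $-e_0$. This
is impossible, because $1$ belongs to the spectrum of $-e_0$ but not to that of
$e_0$.
\end{proof}

\end{document}
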